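# When the burning turnstile minimizes flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** A front in a periodically driven flow crosses a transport boundary through a turnstile built from burning invariant manifolds (BIMs). Mahoney and Mitchell, who constructed this turnstile, conjectured that its boundary locally minimizes the flux. We show that the conjecture is false in general and determine when it is true. For turnstiles without swallowtails, and apart from cases of equality, the answer is decided by the sign of the front curvature integrated along the BIMs. Both outcomes occur in the alternating vortex chain. As an application, we bound the cost of every treatment protocol, periodic or not, that stops a front near a separatrix of this chain. Treating the burning lobe is optimal up to a relative error quadratic in the forcing amplitude, and this order is sharp.

> A stream of passive tracer carries the same area past every checkpoint, so it does not matter where the stream is intercepted. A stream of reacting fluid is different. It widens where the front is convex and narrows where the front is concave, and it is cheapest to intercept at a bottleneck. We show that the burning turnstile is the best nearby checkpoint when its lobe is such a bottleneck, and that it can be improved when the stream is narrower elsewhere.

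## I. Introduction

Passive transport in a periodic flow is organized by turnstiles [1]. Their value rests partly on a variational property. Polterovich proved that the partial barriers of hyperbolic cantori have locally minimal flux [2], and MacKay characterized surfaces of locally minimal flux in volume-preserving flows [3,4]. These results depend on the conservation of area.

Reaction fronts are guided instead by one-sided barriers, the BIMs [5,6]. Mahoney and Mitchell joined stable and unstable BIMs at a primary intersection point (pip) to form a transport boundary, and identified its escape and capture lobes [7]. They proposed treating the escape lobe as the best way to stop an invading algae bloom. They also conjectured that no small perturbation of their boundary reduces the flux. To our knowledge this question has remained open. Optimal removal of an expanding set has since been studied by Bressan and coworkers [8,9], in a medium at rest with continuous treatment.

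Here we answer the question by a necessary condition and a sufficient condition that differ only in whether the inequalities are strict. Several of our tools are standard. We use Pontryagin's maximum principle, applied to boundaries of reachable sets as in Ref. [10], and the disjoint-path bound of network flow theory [11]. We also use Melnikov-type expansions [12] and the coarea argument for nonlocal perimeters [13].

Section II reviews the burning turnstile, and Section III describes how fronts transport area. Section IV proves the criterion. Section V applies it to the vortex chain, and Section VI turns to front suppression.

## II. Burning turnstile review

### A. Paths and flux

The velocity $\mathbf u(\mathbf r,t)$ is smooth, incompressible and $T$-periodic, with bounded derivatives, on the plane or a flat cylinder. The front speed is $v_0>0$. A *path* is a solution of

$$\dot{\mathbf r}=\mathbf u+v_0\boldsymbol\alpha(t),\qquad |\boldsymbol\alpha|\le 1,\tag{1}$$

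with $\boldsymbol\alpha$ measurable. The burned region $\mathcal M(A)$ consists of the positions at time $T$ of all paths that start in $A$ at time $0$. This is the control form of the G-equation. The paths starting in a compact set form a compact family. The map $\mathcal M$ takes open sets to open sets, closed sets to closed sets, and Borel sets to measurable sets.

A *ray* is the trajectory of a front element. It is a path with

$$\boldsymbol\alpha=\hat{\mathbf n}=\mathbf p/|\mathbf p|,\qquad \dot{\mathbf p}=-(D\mathbf u)^{\mathsf T}\mathbf p.\tag{2}$$

We write $M_3$ for the period map of front elements, and identify a point of a front with its front element.

For a transport boundary $TB$ with left-hand side $A$, the escape lobe ($E_0$ in Ref. [7]) and the flux are

$$E=\mathcal M(A)\setminus A,\qquad \Phi(A)=|E|.$$

Time reversal converts our results into statements about the other escape lobe, $E_{-1}$.

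A channel whose flow extends smoothly by reflection, such as the vortex chain, is treated by doubling it into a cylinder. Paths fold back into the channel, and sets and perturbations are taken together with their mirror images.

### B. Regular turnstiles

Let $A$ be closed, and let $TB=\partial A$ be a compact curve made of co-oriented BIM segments joined at concave or convex pips. The *burned side* of a front includes the front itself. We call the turnstile *regular* if the following conditions hold.

**(R1)** The segments lie in compact embedded arcs $W^U$ and $W^S$ of the unstable and stable BIMs of burning fixed points $z^U$ and $z^S$. Each arc has its fixed point in its interior. Over one period backward ($W^U$) or forward ($W^S$), each arc remains a smooth embedded front and is mapped into itself.

**(R2)** The closure $\bar E$ is a finite union of disjoint lobes. Each is bounded by an interior subarc of $W^U$ and one of $W^S$, which meet transversally at two corners. Write $\partial^UE$ and $\partial^SE$ for the unions of these subarcs. Near $\partial^UE$ the lobes lie on the burned side of $W^U$, and near $\partial^SE$ they lie on the unburned side of $W^S$. Moreover,
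$$\bar E\cap TB=\partial^SE,\qquad \bar E\setminus\partial^UE\subset\mathcal M(\operatorname{int}A).$$

**(R3)** The fixed points and the iterates $M_3^{-k}(\partial^UE)$ and $M_3^{k}(\partial^SE)$, $k\ge1$, avoid $\bar E$. Near each of these points, $A$ coincides with the burned side of the corresponding BIM. So does $\mathcal M(A)$, except possibly at iterates of the corners.

These conditions formalize the small-$v_0$ geometry of Ref. [7], in which there are no swallowtails or additional intersections. The Appendix verifies them for the vortex chain.

## III. Area transport along fronts

Let $W_t$ be a smooth embedded front carried by rays. Let $d(\mathbf r,t)$ be the signed distance from it, negative on the burned side. The curvature $\kappa=\nabla^2d|_{W_t}$ is positive where the burned side is convex.

**Lemma 1.** *Near $W_t$, no path passes from the burned to the unburned side. There is a diffeomorphism $F$, with $F(\mathbf r)\in\mathcal M(\mathbf r)$ for all $\mathbf r$, that agrees with $M_3$ on $W_0$ and preserves both sides of the front near it. On $W_0$ its Jacobian is $\exp(v_0\int_0^T\kappa\,dt)$, the integral being taken along the ray.*

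*Proof.* The function $\partial_td+\mathbf u\cdot\nabla d+v_0$ vanishes on $W_t$, so nearby it equals $\gamma d$ for a smooth $\gamma$. Along a path,

$$\dot d=\gamma d-v_0(1-\boldsymbol\alpha\cdot\nabla d).\tag{3}$$

This proves the first claim, which is the no-passing lemma of Ref. [6]. Let $F$ be the period map of Eq. (1) with $\boldsymbol\alpha=\nabla d$, cut off away from the front. Near the front $\dot d=\gamma d$, and the rays of $W_t$ are trajectories. The velocity has divergence $v_0\nabla^2d$, so Liouville's formula gives the Jacobian. ∎

We denote the maps obtained from the two BIMs by $F_U$ and $F_S$. For the ray on a BIM that passes through $\mathbf r$ at time $0$, define

$$\Lambda_k(\mathbf r)=\exp\Big(v_0\int_0^{kT}\kappa\,dt\Big),\qquad k\in\mathbb Z.\tag{4}$$

This is the Jacobian of $F_U^k$ on $W^U$ for $k\le0$, and of $F_S^k$ on $W^S$ for $k\ge0$.

**Lemma 2.** *Let $\xi$ be a path that starts in $A$.*

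*(i) If $\partial\mathcal M(A)$ is a smooth curve through $\xi(T)$, with $\mathcal M(A)$ locally on one side of it, then $\xi$ is the ray ending with the outward normal.*

*(ii) If $\partial A$ is a smooth curve through $\xi(0)$, with $A$ locally one side of it, and $\xi(T)\in\partial\mathcal M(A)$, then $\xi$ is the ray starting with the outward normal.*

*Proof.* Solve the equation for $\mathbf p$ along $\xi$, with $\mathbf p$ equal to the stated normal at the stated end. Replace $\boldsymbol\alpha$ by $\boldsymbol\alpha+\lambda(\mathbf p/|\mathbf p|-\boldsymbol\alpha)$, with $\lambda>0$ small. The resulting displacement satisfies

$$\big[\mathbf p\cdot\delta\xi\big]_0^T=\lambda v_0\int_0^T(|\mathbf p|-\mathbf p\cdot\boldsymbol\alpha)\,dt+o(\lambda).$$

Suppose that the integral is positive. In case (i), keep $\xi(0)$ fixed. The endpoint then leaves $\mathcal M(A)$, which is impossible. In case (ii), keep $\xi(T)$ fixed. The initial point then enters $\operatorname{int}A$, so $\xi(T)$ is interior to $\mathcal M(A)$, again a contradiction. Hence $\boldsymbol\alpha=\mathbf p/|\mathbf p|$ almost everywhere. ∎

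## IV. The bottleneck criterion

**Theorem 1.** *For a regular burning turnstile, consider the numbers*

$$\Lambda_{-k}(\mathbf r)\ \ (\mathbf r\in\partial^UE),\qquad \Lambda_{k}(\mathbf r)\ \ (\mathbf r\in\partial^SE),\qquad k\ge1.\tag{5}$$

*(a) If one of them is less than 1, then arbitrarily $C^\infty$-small perturbations of $TB$ strictly reduce the flux.*

*(b) If all of them exceed 1, and $\Lambda_1(z^U)<1<\Lambda_1(z^S)$, then there is a $\delta>0$ with the following property. Every Borel set $A'$ that agrees with $A$ at distances greater than $\delta$ from $TB$ satisfies $\Phi(A')\ge\Phi(A)$.*

If $\Lambda_1(z^U)>1$, then $\Lambda_{-k}\to0$ on $W^U$ and part (a) applies. The same holds for $\Lambda_1(z^S)<1$. Thus the non-strict form of every inequality in (b) is necessary for local minimality. Passive advection, where $\Lambda_k\equiv1$, lies exactly on the borderline.

### A. Dents and bumps: proof of (a)

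Suppose that $\Lambda_{-k}(\mathbf r_0)<1$ with $\mathbf r_0\in\partial^UE$. By continuity we may assume that $\mathbf r_0$ is not a corner. The points $\mathbf r_j=M_3^{-j}\mathbf r_0$ are distinct. Near each of them, $\mathcal M(A)$ is the burned side of $W^U$. The same holds for $A$ when $j\ge1$, while $\mathbf r_0\notin A$.

At time $-kT$, push the BIM toward its burned side by $\lambda\chi$, where $\chi\ge0$ is a smooth bump with small support around $\mathbf r_k$. For small $\lambda$, the rays carry this curve to a smooth front $W'_t$ up to time $0$. By Lemma 1 it stays on the burned side of the BIM. Let $D_j$ be the dent at time $-jT$, namely the points on the burned side of the BIM but not of $W'$. Put

$$A'=A\setminus(D_1\cup\dots\cup D_k).$$

We claim that $\mathcal M(A')$ misses $D_j$ for $0\le j<k$. By Lemma 2(i), the only path from $A$ to $\mathbf r_j$ is the ray from $\mathbf r_{j+1}$. By compactness, if the dents are small, every path from $A$ into $D_j$ stays close to that ray. If such a path started in $A'$, it would pass from the burned to the unburned side of $W'$, contrary to Lemma 1. This proves the claim. Since $D_0\subset E$, we obtain

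$$\mathcal M(A')\setminus A'\subset(E\setminus D_0)\cup D_k,\qquad \Phi(A')\le\Phi(A)-|D_0|+|D_k|.\tag{6}$$

It remains to compare the two areas. Along the rays of $W'$ we have $d=O(\lambda)$ and $\hat{\mathbf n}-\nabla d=O(\lambda)$. The last term of Eq. (3) is therefore $O(\lambda^2)$. So these rays differ from the trajectories defining $F_U$ by $O(\lambda)$ along the BIM and by $O(\lambda^2)$ in $d$. Both image curves have slope $O(\lambda)$ over the BIM, and hence

$$|D_0|=|F_U^k(D_k)|+O(\lambda^2).$$

The Jacobian of $F_U^k$ at $\mathbf r_k$ is $1/\Lambda_{-k}(\mathbf r_0)>1$, and $|D_k|$ is of order $\lambda$. Thus $|D_0|>|D_k|$ for small $\lambda$.

Now suppose that $\Lambda_k(\mathbf r_0)<1$ at a point of $\partial^SE$, again not a corner. Push $W^S$ outward near $\mathbf r_0$, and let $D_j$ be the resulting bump at time $jT$, near $\mathbf r_j=M_3^j\mathbf r_0$. Put $A'=A\cup D_0\cup\dots\cup D_{k-1}$.

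By Lemma 2(ii) and compactness, a path from $D_j$ that ends outside $\mathcal M(A)$ stays close to the ray from $\mathbf r_j$. By Lemma 1 it ends in $D_{j+1}$. So Eq. (6) holds again. The same area comparison, now using $F_S$, gives $|D_k|<|D_0|$. ∎

### B. Disjoint escape routes: proof of (b)

We attach to almost every point of $E$ a route that any nearby boundary must cut.

*Backward routes.* At $z^U$, the map $F_U$ stretches the BIM by a factor $\sigma>1$. It therefore multiplies the normal distance by $\Lambda_1(z^U)/\sigma<1$. Let $\ell$ be arclength along the BIM from $z^U$. Choose a small box $Q=\{|\ell|\le\ell_0,\ |d|\le d_0\}$ with $d_0\ll\ell_0$. On $Q$, the map $F_U^{-1}$ has Jacobian greater than 1, keeps $|\ell|\le\ell_0$, and expands $|d|$ by at least a fixed factor greater than 1. On $Q\cup F_U^{-1}Q$, we have $A=\{d\le0\}$, and $|d|$ is the distance to $TB$.

Choose $N$ so that $M_3^{-N}(\partial^UE)\subset\operatorname{int}Q$. By (R2), (R3) and continuity, there is a $\rho>0$ such that the following holds for $\mathbf r\in E$ within $\rho$ of $\partial^UE$. The first $N$ backward iterates lie in $A$, the corresponding Jacobians exceed 1, and the last iterate lies in $Q$. Unless $\mathbf r\in W^U$, the orbit then stays in $Q$ until $|d|>d_0$.

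Consequently, almost every such $\mathbf r$ has a backward orbit segment $F_U^{-1}\mathbf r,\dots,F_U^{-n}\mathbf r$ that

- lies in $A$,
- ends farther than $d_0$ from $TB$, and
- satisfies $\det DF_U^{-j}(\mathbf r)\ge1$ for $1\le j\le n$.

*Forward routes.* Apply the same argument at $z^S$, decreasing $\rho$ if necessary and letting $d_0$ be the smaller of the two box widths. Almost every $\mathbf r\in E$ within $\rho$ of $\partial^SE$ then has a forward $F_S$-orbit segment that lies outside $A\cup E$ and ends farther than $d_0$ from $TB$. All its Jacobians are at least 1.

*Choice of $\delta$.* Let $A_\delta$ be the set of points of $A$ farther than $\delta$ from $TB$. As $\delta\downarrow0$, the open sets $\mathcal M(A_\delta)$ increase to $\mathcal M(\operatorname{int}A)$. By (R2) and compactness, we can choose $\delta<d_0$ so that

- every point of $E$ within $\delta$ of $TB$ is within $\rho$ of $\partial^SE$, and
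- every point of $E\setminus\mathcal M(A_\delta)$ is within $\rho$ of $\partial^UE$.

*Counting.* Let $E'=\mathcal M(A')\setminus A'$. Partition $E$ into

$$E\cap E',\qquad E_+=E\cap A',\qquad E_-=E\setminus\big(A'\cup\mathcal M(A')\big).$$

Almost every point of $E_+$ has a forward route, which ends outside $A'$. Send the point to its first iterate outside $A'$. This iterate belongs to $E'\setminus(A\cup E)$. The assignment is injective, because $F_S$ is injective and the routes do not return to $E$. On each of countably many measurable pieces it is a power of $F_S$ with Jacobian at least 1. Hence

$$|E'\setminus(A\cup E)|\ge|E_+|.$$

Since $A_\delta\subset A'$, almost every $\mathbf r\in E_-$ has a backward route, which ends in $A'$. Its first point is not in $A'$, because $\mathbf r\notin\mathcal M(A')$. Send $\mathbf r$ to $F_U^{-j}\mathbf r$, where $j\ge1$ is least with $F_U^{-j-1}\mathbf r\in A'$. This point belongs to $E'\cap A$. The same reasoning gives

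$$|E'\cap A|\ge|E_-|.$$

The sets $E'\cap E$, $E'\setminus(A\cup E)$ and $E'\cap A$ are disjoint. Adding their areas gives $|E'|\ge|E|$. ∎

### C. An obstruction at the fixed point

**Corollary.** *Consider an advective hyperbolic fixed point with positive multipliers. Suppose that the curvature of its unstable manifold, evaluated on the periodic orbit, has nonzero time average. For all small $v_0$, one of the two BIMs into which this manifold splits belongs to no locally minimal regular turnstile, whichever pip is chosen.*

*Proof.* At $v_0=0$, the two orientations of the manifold give two hyperbolic fixed points of $M_3$ with opposite values of $\int_0^T\kappa\,dt$. These fixed points and their local unstable manifolds depend smoothly on $v_0$. One of them therefore has $\Lambda_1(z^U)>1$. ∎

## V. The vortex chain: both outcomes

We use the alternating vortex chain [14] with the amplitude $b$, frequency $\omega$ and phase $\phi$ of Ref. [7]. Move the separatrix to $x=0$, and multiply lengths and times by $\pi$. Then $0\le y\le\pi$ and

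$$\mathbf u=(-\psi_y,\psi_x),\qquad \psi=\sin X\sin y,\qquad X=x+\pi b\sin(\Omega t-\phi),$$

where $\Omega=\omega/\pi$ and $T=2\pi/\Omega$. Put

$$\epsilon=b\omega,\qquad \mu=\operatorname{sech}(\omega/2),\qquad v_0=\epsilon\mu\nu.$$

We fix $0<\nu<1$, which is the range in which transverse pips exist at first order in $\epsilon$. Each lobe is the escape lobe for two choices of pip, one concave and one convex. The statements below hold for both.

**Theorem 2.** *(a) Let $\phi=\pi$ and $\pi\le\omega\le2\pi$. For any given lobe and all sufficiently small $b$, the transport boundary is not a local minimizer of the flux.*

*(b) Let $\phi=0$, and let $\omega$ be sufficiently large, depending on $\nu$. For the lobe centered on the channel midline and all sufficiently small $b$, the transport boundary is a local minimizer in the sense of Theorem 1(b).*

Part (a) includes the phase and frequency, $\phi=\pi$ and $\omega=5$, used in most illustrations of Ref. [7].

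### A. BIMs as graphs

At $\epsilon=0$, the right-burning front elements at $(0,0)$ and $(0,\pi)$ are hyperbolic equilibria, with exponents $(-1,1,-2)$ and $(1,-1,2)$. Their one-dimensional manifolds are the separatrix. Compact pieces of these manifolds depend smoothly on $\epsilon$ [15], and they are fronts [6].

The BIMs are therefore $T$-periodic graphs $x=h^U(y,t)$ and $x=h^S(y,t)$ over any compact subinterval of $[0,\pi)$ and $(0,\pi]$, respectively. They are smooth in $\epsilon$ and solve

$$h_t+\partial_y\big[\psi(h(y,t),y,t)\big]=v_0\sqrt{1+h_y^2}.\tag{7}$$

Write $h+\pi b\sin(\Omega t-\phi)=\epsilon\eta+O(\epsilon^2)$. Then

$$\eta_t+(\eta\sin y)_y=f(t),\qquad f(t)=\mu\nu+\cos(\Omega t-\phi).$$

Introduce $s$ by $\sin y=\operatorname{sech}s$ and $\cos y=-\tanh s$. Along characteristics, $\dot s=1$ and $\frac{d}{dt}(\eta\sin y)=f\sin y$. Boundedness at the relevant wall determines the solutions:

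$$\eta^U=\int_0^\infty K(y,\tau)f(t-\tau)\,d\tau,\qquad \eta^S=-\int_0^\infty K(\pi-y,\tau)f(t+\tau)\,d\tau.\tag{8}$$

Here

$$K(y,\tau)=\frac1{\cosh\tau+\cos y\,\sinh\tau},\qquad \int_0^\infty K\,d\tau=\frac{y}{\sin y}.$$

Using $\int_{\mathbb R}\operatorname{sech}\tau\cos\Omega\tau\,d\tau=\pi\mu$, the splitting is

$$\Delta=\eta^U-\eta^S=\pi\mu\,(\nu+\cos\theta)\cosh s,\qquad \theta=\Omega(t-s)-\phi.\tag{9}$$

At leading order the escape lobes are the intervals $|\theta|\le\theta_0$ modulo $2\pi$, where $\theta_0=\arccos(-\nu)<\pi$.

Since $\kappa=-\epsilon\eta_{yy}+O(\epsilon^2)$, on $W^U$ we have, for each fixed $k\ge1$,

$$\log\Lambda_{-k}=\epsilon^2\mu\nu\,I_k(s)+O(\epsilon^3),\qquad I_k(s)=\int_{-kT}^0\eta^U_{yy}\big(y(s+t),t\big)\,dt.\tag{10}$$

For $\phi=0$ or $\pi$, Eq. (8) gives $\eta^S(y,t)=-\eta^U(\pi-y,-t)$. On $W^S$, therefore,

$$\log\Lambda_k=\epsilon^2\mu\nu\,I_k(-s)+O(\epsilon^3).\tag{11}$$

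### B. Phase $\pi$: proof of (a)

Here $1\le\Omega\le2$, so $T\ge\pi$. The lobes are centered at $s=(j+\frac12)T$ for $j\in\mathbb Z$. By Eq. (11) and the reflection $s\to-s$, it suffices to treat $j\ge0$. The point $s_*=(j+\frac34)T$ lies inside lobe $j$, and $\theta\equiv-\pi/2$ on its characteristic. We show that $I_1(s_*)<0$.

For $y\le\pi/2$,

$$K_{yy}=\cos y\sinh\tau\,K^2+2\sin^2y\sinh^2\tau\,K^3\ge0.$$

Its integral over $\tau$ is $(y/\sin y)''$. This function has positive Taylor coefficients and equals $\pi/2$ at $y=\pi/2$. Since $|f|\le1+\operatorname{sech}(\pi/2)<1.4$, we obtain

$$|\eta^U_{yy}|<2.2\quad(s\le0),\qquad |\eta^S_{yy}|<2.2\quad(s\ge0).$$

For $s\ge0$ we write $\eta^U=\eta^S+\Delta$. Apply $\partial_y=\cosh s\,\partial_s$ twice to Eq. (9), and then set $\theta=-\pi/2$. The result is

$$\Delta_{yy}=\pi\mu\,P'(s),\qquad P(s)=\nu\big(\sinh s+\tfrac23\sinh^3s\big)-\Omega\cosh^3s.$$

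With $s_0=\max(0,s_*-T)$, it follows that

$$I_1(s_*)\le2.2\,T+\pi\mu\,[P(s_*)-P(s_0)].$$

Put $C_*=\cosh s_*$, so that $C_*\ge\cosh(3T/4)>5.3$. Then $\sinh s_*+\frac23\sinh^3s_*\le0.68\,C_*^3$. Also $\cosh s_0\le C_*/5.3$, because $s_*-s_0\ge3T/4$. Hence

$$P(s_*)-P(s_0)\le(0.68-0.99\,\Omega)\,C_*^3\le-0.31\,C_*^3.$$

The function $\cosh^3(3T/4)/T$ increases for $T\ge\pi$, so $\pi C_*^3/T\ge\cosh^3(3\pi/4)>150$. Finally, $\mu\ge\operatorname{sech}\pi>1/11.6$. Therefore

$$\frac{I_1(s_*)}{T}\le2.2-\frac{0.31\times150}{11.6}<-1.\tag{12}$$

Theorem 1(a) now applies. ∎

### C. Phase $0$: proof of (b)

The central lobe is $|s|\le\theta_0/\Omega$, and $\theta_0/\Omega<T/2$. Equation (8) reads

$$\eta^U=\mu\nu\,\frac y{\sin y}+\operatorname{Re}\big[e^{i\Omega t}g(y)\big],\qquad g=\int_0^\infty e^{-i\Omega\tau}K\,d\tau.$$

The first term is convex in $y$, so it contributes positively to $I_k$.

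On $0\le y\le2\pi/3$, every derivative of $K$ is $O(e^{-\tau})$. Repeated integration by parts gives, in the $C^3$ norm,

$$g=\sum_{n=1}^5\frac{g_n}{(i\Omega)^n}+O(\Omega^{-6}),\qquad g_1=1,\quad g_2=-\cos y,\quad g_3=\cos2y,$$

where $g_n=\partial_\tau^{n-1}K(y,0)$ is real. Define $\zeta_2=0$ and $\zeta_{n+1}=g_n''-\zeta_n'\sin y$. Then

$$\zeta_3=\cos y,\qquad \zeta_4=9\sin^2y-4.$$

With $\zeta=\sum_{n=3}^6\zeta_n/(i\Omega)^n$, we have

$$g''=i\Omega\zeta+\zeta'\sin y+R,\qquad \|R\|_{C^1}=O(\Omega^{-6}).$$

Along a characteristic, $e^{i\Omega t}(i\Omega\zeta+\zeta'\sin y)$ is the time derivative of $e^{i\Omega t}\zeta$. Its integral is a boundary term involving $\operatorname{Re}\zeta=\Omega^{-4}\zeta_4-\Omega^{-6}\zeta_6$. In the remaining integral we may replace $R$ by $R-R(0)$, because we integrate over whole periods. Since $y(s+t)=O(e^t)$, we obtain, uniformly in $k\ge1$ and over the lobe,

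$$I_k(s)\ge9\,\Omega^{-4}\big[\operatorname{sech}^2s-\operatorname{sech}^2(s-kT)\big]-C\,\Omega^{-6}\min(1,kT).$$

Because $|s|\le(\theta_0/2\pi)T$ and $\theta_0<\pi$, the bracket is at least $c_\nu\min(1,kT)^2$ for large $\Omega$, with $c_\nu>0$. Also $\min(1,kT)\ge2\pi/\Omega$. So for large $\Omega$, every $I_k$ is positive on the closed lobe interval. Fix such an $\Omega$.

At the wall,

$$\int_0^T\eta^U_{yy}(0,t)\,dt=\mu\nu T/3>0.$$

Hence $\Lambda_1(z^U)<1$ for small $\epsilon$. Moreover, there is a $y_0>0$, independent of small $\epsilon$, such that each period spent below $y_0$ increases $\log\Lambda_{-k}$. All backward rays from the lobe reach this region in a bounded number of periods. Only finitely many $k$ remain to be checked, and for these Eq. (10) gives $\Lambda_{-k}>1$.

The conditions on $W^S$ follow by the symmetry used in Eq. (11). Theorem 1(b) now applies. ∎

## VI. Application: reaction front suppression

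### A. Time-dependent protocols

Let $A_-\subset A_+$ be Borel sets with $|A_+\setminus A_-|<\infty$. The reservoir $A_-$ is always infested, and the complement of $A_+$ is to be protected. A *protocol* is any sequence of Borel sets $A_-\subset A_n\subset A_+$, which are the infested regions just after successive treatments. The area treated after period $n$ is $|\mathcal M(A_n)\setminus A_{n+1}|$.

Let $\Phi_*$ be the infimum of $\Phi(A')$ over Borel sets with $A_-\subset A'\subset A_+$.

**Proposition.** *Every protocol satisfies*

$$\sum_{n=0}^{N-1}|\mathcal M(A_n)\setminus A_{n+1}|\ \ge\ N\Phi_*-|A_+\setminus A_-|.$$

*The infimum of the long-time average cost is therefore $\Phi_*$.*

*Proof.* Put $p=\sum_{n<N}1_{A_n}$ and $q=\sum_{n<N}1_{\mathcal M(A_n)}$. For $1\le l\le N$, the set $B_l=\{p\ge l\}$ lies between $A_-$ and $A_+$, and $\mathcal M(B_l)\subset\{q\ge l\}$. Thus

$$N\Phi_*\le\sum_l\Phi(B_l)\le\sum_l|\{p<l\le q\}|=\int(q-p)_+.$$

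Now use

$$q-p=\sum_{n<N}\big(1_{\mathcal M(A_n)}-1_{A_{n+1}}\big)+1_{A_N}-1_{A_0}.$$

This gives the inequality, and constant protocols approach $\Phi_*$. ∎

In particular, under the hypotheses of Theorem 1(b), no protocol confined near $TB$ has a lower average cost than treating the lobe.

### B. The cost of using the lobe

For the vortex chain we can allow boundaries that range over almost all of the two adjacent vortices.

**Theorem 3.** *Fix $\omega$, $\phi$, $0<\nu<1$, a lobe $E$, and $0<a<\pi$. Let $A_-=\{x\le-a\}$ and $A_+=\{x<a\}$. For small $\epsilon$,*

$$|E|-C\epsilon^3\le\Phi_*\le|E|,\qquad |E|=\frac{2\pi\mu}{\Omega}(\nu\theta_0+\sin\theta_0)\,\epsilon+O(\epsilon^2).$$

*Under the hypotheses of Theorem 2(a), we also have $\Phi_*\le|E|-c\epsilon^3$ for some $c>0$.*

*Proof.* The formula for $|E|$ follows by integrating Eq. (9), and $\Phi_*\le|E|$ is immediate.

*Lower bound.* Use the constant control $\boldsymbol\alpha=(1,0)$. Its period map $\tilde F$ preserves area, and $\tilde F(\mathbf r)\in\mathcal M(\mathbf r)$. The invariant manifolds $\tilde h^U$ and $\tilde h^S$ of this flow solve Eq. (7) with right-hand side $v_0$.

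The two right-hand sides differ by $O(\epsilon^3)$. So the Taylor coefficients of $h$ and $\tilde h$ through order $\epsilon^2$ solve the same transport equations, whose bounded periodic solutions are unique. The open lobe $\tilde E$ corresponding to $E$ therefore has area $|E|+O(\epsilon^3)$.

Follow a point of $\tilde E$ forward, and put $G=x-\tilde h^S$. Initially $G$ is positive and $O(\epsilon)$. While $|x|\le\frac12$, we have $\dot s=\cos X\ge\frac12$ and $\dot G=\gamma G$. The coefficient $\gamma$ is bounded, and it is bounded below by a positive constant once $s\ge1$.

The orbit thus reaches $x=\frac12$, after a time that tends to infinity as $\epsilon\to0$. At that moment $y=\pi-o(1)$. It then follows the wall flow $\dot x=\sin x$ for a bounded time, and lies in $\{x\ge a\}$ at a multiple of $T$. In the same way, the backward orbit reaches $\{x\le-a\}$ along the lower wall.

The forward iterates in these segments lie above $\tilde E$, and the backward iterates lie below it. So the segments through distinct points of $\tilde E$ are disjoint. For any admissible $A'$, each segment contains a first point of $\tilde F(A')\setminus A'$. Sending each point of $\tilde E$ to that point is a piecewise area-preserving injection. Hence

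$$\Phi(A')\ge|\tilde F(A')\setminus A'|\ge|\tilde E|.$$

*Sharpness.* Take $j\ge0$ in Theorem 2(a). At time $-T$, set $h'=h^U-\epsilon\lambda\chi$, where $\chi\ge0$ is a fixed smooth bump near $y(s_*-T)$. Evolve $h'$ by Eq. (7) up to time $0$. Then $h^U-h'=\epsilon\lambda\chi^t+O(\epsilon^2)$, where the density $\chi^t\,dy$ is transported by $\dot y=\sin y$.

For fixed small $\lambda$, the final dent $D_0$ lies in $E$. The barrier argument in the Appendix, with $h'$ in place of $h^U$, gives Eq. (6) with $k=1$. Integrating Eq. (7) and then integrating by parts,

$$\begin{aligned}|D_0|-|D_1|&=v_0\int_{-T}^0\!\int\Big(\sqrt{1+(h^U_y)^2}-\sqrt{1+(h'_y)^2}\Big)\,dy\,dt\\&=\epsilon^3\mu\nu\Big(-\lambda\int I_1\,\chi^0\,dy+O(\lambda^2)\Big)+O(\epsilon^4).\end{aligned}$$

By Eq. (12), the leading coefficient is positive if $\chi$ has small support and $\lambda$ is small. For $j<0$, use a bump on $W^S$ instead. The calculation is the same, with $I_1(-s)$ in place of $I_1(s)$. ∎

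## VII. Summary

The burning turnstile does not always minimize the flux, even locally. For regular turnstiles, minimality is governed by the area factors of Eq. (4). If one of the factors in Eq. (5) is below 1, a chain of smooth dents or bumps reduces the flux. If the opposite strict inequalities hold, including those at the fixed points, no nearby set or time-dependent protocol does better.

The weakly forced vortex chain displays both behaviors. In that flow, the burning lobe gives the optimal suppression cost over the two adjacent vortices to relative order $b^2$, and this order cannot be improved.

We have not decided the cases of equality or treated lobes with swallowtails. The vortex-chain theorems require small forcing, with a threshold that depends on the chosen lobe. At the larger amplitudes illustrated in Ref. [7], Theorem 1 reduces the question for any regular turnstile to evaluating Eq. (4).

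## Appendix: The vortex-chain turnstiles are regular

Condition (R1) follows from the graph representation in Section V A.

By Eq. (9), for small $\epsilon$ the zeros of $h^U-h^S$ in a fixed compact range of $s$ are simple. They bound disjoint moving lobes $\{h^S\le x\le h^U\}$, each of which advances to the position of the next in one period.

Fix one such lobe $B$ at time $0$. Choose as pip either its lower corner (convex) or the upper corner of the preceding lobe (concave). Let $H(y,t)$ equal $h^U$ below the continuation of this pip and $h^S$ above it, and put $A=\{x\le H(y,0)\}$.

For either BIM, let $G=x-h$. Equation (7) gives, along any path,

$$\dot G=\gamma G-v_0\sqrt{1+h_y^2}\,(1-\boldsymbol\alpha\cdot\hat{\mathbf n}),\tag{13}$$

where $\gamma$ is bounded and $\hat{\mathbf n}(y,t)$ is the normal to the graph. Locally, $x-H$ is $G^U$, $G^S$, their minimum or their maximum. Its derivative is therefore at most $C|x-H|$ almost everywhere, so it cannot increase through zero. Thus

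$$\mathcal M(A)\subset\{x\le H(y,T)\},\qquad\text{and hence}\quad E\subset B.\tag{14}$$

Conversely, follow a point of $B$ backward with $\boldsymbol\alpha=\hat{\mathbf n}^U$. By Eq. (13), the sign of $G^U$ and the inequality $G^S\ge0$ are preserved. The path remains in the moving lobe, so one period earlier it lies in the preceding lobe, which is contained in $A$. It lies in $\operatorname{int}A$ unless it is on $W^U$. This proves $\bar E=B$ and (R2).

At a corner the two normals differ. So a ray of $W^U$ satisfies $\dot G^S<0$ there, and a ray of $W^S$ satisfies $\dot G^U<0$. It follows that $M_3^{-1}(\partial^UE)$ lies strictly inside the unstable side of the preceding lobe. Likewise, $M_3(\partial^SE)$ lies strictly inside the stable side of the following lobe.

These points, their further iterates, and the fixed points all avoid $\bar E$. Near each of them, $H(\cdot,0)$ and $H(\cdot,T)$ are the same smooth graph. By Lemma 1, $\mathcal M(A)$ contains the burned side near the image of each smooth point of $TB$. Together with Eq. (14), this proves (R3). ∎
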